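\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\e}{\epsilon}
\newcommand{\m}{\mathfrak m}
\newcommand{\lra}{\longrightarrow}
\newcommand{\smsm}{\smallsetminus}

\begin{document}

\title[The Scarf complex of a multigraded map]
{The Scarf complex of a multigraded map: \\ a short proof of exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

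\begin{abstract}
Let $\phi$ be a minimal free presentation of a finitely generated
$\mathbb N^n$-graded module $M$ over a polynomial ring. Charalambous and
Tchernev proved that if $\phi$ is generic, then its Scarf complex is the
minimal free resolution of $M$. We give a short, self-contained proof,
based on a single elementary cancellation lemma. One application of the
lemma shows that the Taylor complex of $\phi$ is a resolution. A second
application shows that the Scarf complex has the same homology as the
Taylor complex. The argument works over any field, and it also yields
the two stronger forms of the theorem given by the same authors.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:intro}

Every monomial ideal is resolved by its Taylor complex \cite{Ta66}, and
Bayer, Peeva and Sturmfels \cite{BPS98} showed that a generic monomial
ideal is minimally resolved by a subcomplex of it, the Scarf complex.
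Charalambous and Tchernev \cite{CT03} used the Buchsbaum-Rim complex
\cite{BR64} to attach a Taylor complex $T_\bullet$ and a Scarf complex
$S_\bullet\subseteq T_\bullet$ to any map of finite free multigraded
modules. Their main theorem, \cite[Theorem~5.6]{CT03}, says that the
Scarf complex of a generic minimal presentation is a minimal free
resolution. They relaxed the rank hypothesis in
\cite[Theorem~6.1]{CT03}, and later observed that the same proof allows
a weaker combinatorial hypothesis \cite[Theorem~2.5]{CT10}. The latter
paper also computes the Betti numbers by means of matroids and the
resolution of \cite{Tc07}.

The proof in \cite{CT03} is the only one we know. It obtains the
exactness of $T_\bullet$ from that of the Buchsbaum-Rim complex. It then
filters $T_\bullet/S_\bullet$ along the LCM-lattice, filters each piece
again using a filtration of divided powers, and identifies the layers
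with members of two families of multilinear complexes. Results of Lebelt
and a case analysis show that these layers have no homology.

Here we replace both the quoted exactness theorems and the analysis of
the layers by one statement with a proof of a few lines,
Lemma~\ref{L:cancel}. It says that linearly independent columns of the
presentation can be cancelled one at a time. Cancelling among all the
columns of degree at most $\alpha$ shows that $T_\bullet$ is exact.
Cancelling among those that are not needed to reach the degree $\alpha$
leaves precisely the Scarf term in that degree. The only other tools are
the long exact homology sequence and Nakayama's lemma.

From \cite{CT03} we keep the plan of studying $T_\bullet/S_\bullet$ one
multidegree at a time. Propositions~\ref{P:taylor} and~\ref{P:sub} and
the inequality in Lemma~\ref{L:two} are also results of that paper, and
all are proved again below. Lemma~\ref{L:cancel} is a dual form of the
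classical fact that a regular sequence can be factored out of a Koszul
complex; see \cite[Section~1.6]{BH93}. For monomial ideals it reduces to
the familiar pairing of the faces $I$ and $I\cup\{j\}$, as used in the
discrete Morse theory of Batzies and Welker \cite{BW02}.

The sections are arranged as follows. Section~\ref{S:prelim} fixes
notation. Section~\ref{S:BR} contains the cancellation lemma, and
Section~\ref{S:taylor} applies it to the Taylor complex. In
Section~\ref{S:scarf} we define the Scarf complex and state the theorem.
Section~\ref{S:proof} proves it, in a form that includes both of the
extensions mentioned above.

\section{Preliminaries}\label{S:prelim}

We work with $\mathbb N^n$-graded modules over
$Q=\Bbbk[x_1,\dots,x_n]$, where $\Bbbk$ is any field, and we put
$\m=(x_1,\dots,x_n)$. The coordinatewise order on $\mathbb N^n$ is
written $\preceq$. Fix a degree-preserving map $\phi\colon E\lra G$ of
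finite free modules and a homogeneous basis $\e_1,\dots,\e_e$ of $E$.
The map $\phi$ is a \emph{minimal presentation} of its cokernel if
$\im\phi\subseteq\m G$ and $\Ker\phi\subseteq\m E$.

A \emph{face} is a subset $I$ of $\{1,\dots,e\}$; we omit the braces
around one-element faces. The degree $\deg I$ is the coordinatewise
maximum of the degrees of the $\e_i$ with $i\in I$, and
$\deg\emptyset=0$. The set $L$ of degrees of faces is the
\emph{LCM-lattice}. For $\alpha\in\mathbb N^n$ let
$I_\alpha=\{i\mid \deg i\preceq\alpha\}$. If $\alpha\in L$, then
$I_\alpha$ is the largest face of degree $\alpha$. In that case we write
$I(\alpha)$ for the intersection of all faces of degree $\alpha$, and we
set
\begin{equation}\label{E:redundant}
I^\alpha=I_\alpha\smsm I(\alpha)
        =\{\,i\in I_\alpha\mid \deg(I_\alpha\smsm i)=\alpha\,\}.
\end{equation}

Setting all variables equal to $1$ turns $\phi$ into a map of vector
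spaces $s\colon U\lra W$, where $U$ has basis $\e_1,\dots,\e_e$. Put
$v_i=s(\e_i)$, $V=\im s$, and $r=\dim V=\rank\phi$. For a face $I$, let
$U_I$ be the span of the $\e_i$ with $i\in I$, and let $V_I=s(U_I)$. We
call $I$ \emph{independent} if $\dim V_I=|I|$, and \emph{spanning} if
$V_I=V$. The same substitution identifies $E_\alpha$ with $U_{I_\alpha}$
and embeds $G_\alpha$ in $W$, so that
\begin{equation}\label{E:kernel}
(\Ker\phi)_\alpha\cong U_{I_\alpha}\cap\Ker s .
\end{equation}
In particular, for a minimal presentation the condition
$\Ker\phi\subseteq\m E$ gives
\begin{equation}\label{E:minimal}
v_i\notin V_{I_\alpha\smsm i}\qquad\text{whenever }\deg i=\alpha .
\end{equation}

Finally, let $D_d=(\Sym_dV)^*$ be the $d$th divided power of $V^*$, with
$D_d=0$ for $d<0$. A vector $v\in V$ maps $D_d$ to $D_{d-1}$ by the rule
$(vf)(p)=f(vp)$, and these operators commute. For a face $J$ we set
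\[
D_d(J)=\{\,f\in D_d\mid v_jf=0\text{ for all }j\in J\,\}
      =\bigl(\Sym_d(V/V_J)\bigr)^* .
\]
This is the subspace called $D_dK_J$ in \cite{CT03}. It depends only on
$V_J$, and it has the following two properties for every integer $d$.
\begin{itemize}
\item[(D1)] If $v_j\notin V_J$, then
      $v_j\colon D_d(J)\lra D_{d-1}(J)$ is surjective with kernel
      $D_d(J\cup j)$.
\item[(D2)] If $J$ is spanning, then $D_0(J)=\Bbbk$ and $D_d(J)=0$ for
      $d\ne0$.
\end{itemize}
Property (D2) is clear. The surjectivity in (D1) holds because the dual
map is multiplication by a nonzero linear form in the polynomial ring
$\Sym(V/V_J)$.

\section{Cancellation in the Buchsbaum-Rim complex}\label{S:BR}

Let $\e_I\in\wedge U$ be the product of the $\e_i$ with $i\in I$, taken
in increasing order. Let $\sgn(i,I)=(-1)^{k-1}$ when $i$ is the $k$th
element of $I$. For faces $A\subseteq B$ we define
\[
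C(A,B)=\bigoplus_{A\subseteq I\subseteq B}D_{|I|-r-1}\otimes\e_I,
\qquad
\partial(f\otimes\e_I)=\sum_{i\in I\smsm A}\sgn(i,I)\,
                        v_if\otimes\e_{I\smsm i}.
\]
Since the operators $v_i$ commute, this is a complex. The summand
indexed by $I$ is placed in homological degree $|I|-r+1$, so the complex
vanishes in degrees below $2$. For $P\subseteq B\smsm A$ let
\[
C^P(A,B)=\bigoplus_{A\cup P\subseteq I\subseteq B}
         D_{|I|-r-1}(P)\otimes\e_I .
\]
This is a subcomplex of $C(A,B)$: the $v_i$ with $i\in P$ annihilate
$D_d(P)$, and every $v_i$ maps $D_d(P)$ into $D_{d-1}(P)$.

\begin{lemma}\label{L:cancel}
If $P\subseteq B\smsm A$ is independent, then the inclusion of
$C^P(A,B)$ in $C(A,B)$ is an isomorphism on homology.
\end{lemma}

\begin{proof}
Write $C^P$ for $C^P(A,B)$. Since $C^\emptyset=C(A,B)$, it suffices to
show that $C^P/C^{P\cup j}$ has no homology whenever $j\in B\smsm A$ and
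$v_j\notin V_P$. As a vector space this quotient is $N\oplus N'$, where
\[
N=\bigoplus_I D_{|I|-r-1}(P)\otimes\e_I,
\qquad
N'=\bigoplus_I \frac{D_{|I|-r}(P)}{D_{|I|-r}(P\cup j)}\otimes\e_{I\cup j},
\]
and both sums run over $A\cup P\subseteq I\subseteq B\smsm j$. The
component $N'\lra N$ of $\partial$ is $\pm v_j$ on each summand, so it
is bijective by (D1). Its surjectivity shows that every cycle is
homologous to a cycle in $N'$. Its injectivity shows that a cycle in
$N'$ is zero.
\end{proof}

Fix a basis of $V$. For $|J|=r$ let $\det(J)$ be the determinant of the
vectors $v_j$, $j\in J$, in this basis. The \emph{Buchsbaum-Rim complex}
of $s$ is
\[
C\bigl(\emptyset,\{1,\dots,e\}\bigr)\overset{s_2}{\lra}U
\overset{s}{\lra}W,
\qquad
s_2(\e_I)=\sum_{i\in I}\sgn(i,I)\det(I\smsm i)\,\e_i
\quad(|I|=r+1).
\]
(The factor $\wedge^rV^*$ that appears in \cite{CT03} is identified with
$\Bbbk$ by our choice of basis.)

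We recall why this is a complex. For $f\in V^*$ let $\iota_f$ be
contraction by $f\circ s$ on $\wedge U$. Then
$\partial(f\otimes\e_I)=\iota_f\e_I$ for $|I|=r+2$, and
$f(s(u))=\iota_fu$ for $u\in U$. Moreover
$s_2=\pm\iota_{f_1}\cdots\iota_{f_r}$, where $f_1,\dots,f_r$ is the dual
basis of $V^*$. A product of $r+1$ operators $\iota_f$ is an alternating
multilinear function of $r+1$ elements of $V^*$, hence is zero.
Therefore $s_2\partial=0$ and $ss_2=0$.

\section{The Taylor complex}\label{S:taylor}

\begin{definition}
The \emph{Taylor complex} $T_\bullet$ of $\phi$ has $T_0=G$, $T_1=E$,
and
\[
T_m=\bigoplus_{|I|=m+r-1}Q\otimes D_{m-2}\otimes\e_I
\qquad\text{for }m\ge2,
\]
where $D_{m-2}\otimes\e_I$ has multidegree $\deg I$. Its first
differential is $\phi$. The others are obtained from $s_2$ and
$\partial$ by multiplying the component from $\e_I$ to $\e_J$ by
$x^{\deg I-\deg J}$.
\end{definition}

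\begin{proposition}\label{P:taylor}
If every $I_\alpha$ is independent or spanning, then $T_\bullet$ is a
free resolution of $\coker\phi$.
\end{proposition}

\begin{proof}
Fix $\alpha$ and put $B=I_\alpha$. A face has degree $\preceq\alpha$
exactly when it is contained in $B$. Hence the part of $T_{\ge2}$ of
multidegree $\alpha$ is $C=C(\emptyset,B)$. By \eqref{E:kernel} we must
show that $\HH_m(C)=0$ for $m\ge3$, and that $s_2$ maps $\HH_2(C)$
isomorphically onto $U_B\cap\Ker s$.

If $B$ is independent, then $|B|\le r$, and both $C$ and
$U_B\cap\Ker s$ are zero. Otherwise $B$ contains a face $P$ that indexes
a basis of $V$. By (D2), the complex $C^P(\emptyset,B)$ is concentrated
in homological degree $2$, with basis
$\{\e_{P\cup j}\mid j\in B\smsm P\}$. By Lemma~\ref{L:cancel}, these
elements give a basis of the homology of $C$. Now
\[
s_2(\e_{P\cup j})\equiv\pm\det(P)\,\e_j \pmod{U_P},
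\qquad \det(P)\ne0 .
\]
Since $U_B=U_P\oplus(U_B\cap\Ker s)$, the elements $s_2(\e_{P\cup j})$
form a basis of $U_B\cap\Ker s$.
\end{proof}

\section{The Scarf complex}\label{S:scarf}

\begin{definition}
The map $\phi$ is \emph{combinatorially generic} if no two of the
degrees of $\e_1,\dots,\e_e$ have the same positive entry in any
coordinate. It has \emph{uniform rank} if every face with $r$ elements
is independent. It is \emph{generic} if it has both properties.
\end{definition}

\begin{definition}
For a face $I$ of degree $\alpha$ let
\[
F_I=\begin{cases}
D_{|I|-r-1}(I^\alpha) &\text{if } I=I_\alpha,\\
0                     &\text{otherwise.}
\end{cases}
\]
The \emph{Scarf complex} $S_\bullet\subseteq T_\bullet$ of $\phi$ has
$S_0=G$, $S_1=E$, and
\[
S_m=\bigoplus_{|I|=m+r-1}Q\otimes F_I\otimes\e_I
\qquad\text{for }m\ge2 .
\]
\end{definition}

\begin{remark}
In \cite[Definition~5.4]{CT03} the faces that share their degree with no
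other face are listed separately, with $F_I=D_{|I|-r-1}$. These are
exactly the faces $I_\alpha$ with $I^\alpha=\emptyset$, so the two
definitions agree.
\end{remark}

We can now state the theorem of Charalambous and Tchernev.

\begin{theorem}\label{T:main}
If $\phi$ is a generic minimal presentation of $M$, then its Scarf
complex is a minimal free multigraded resolution of $M$.
\end{theorem}

The proof occupies Section~\ref{S:proof}. First we check that
$S_\bullet$ is closed under the differential; this needs no hypothesis
on $\phi$.

\begin{proposition}\label{P:sub}
For $m\ge3$ the differential of $T_\bullet$ maps $S_m$ into
$\m S_{m-1}$. In particular, $S_\bullet$ is a subcomplex of $T_\bullet$.
\end{proposition}

\begin{proof}
Let $I=I_\alpha$ with $\alpha\in L$, let $f\in F_I$, and let $i\in I$.
If $i\in I^\alpha$, then $v_if=0$. Otherwise $\beta=\deg(I\smsm i)$ is
strictly smaller than $\alpha$, so the monomial $x^{\alpha-\beta}$ lies
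in $\m$. Also $I\smsm i\subseteq I_\beta\subsetneq I$, hence
$I\smsm i=I_\beta$. If deleting an element $j$ from $I_\beta$ does not
change its degree, then the same is true for $I_\beta\cup i=I$. By
\eqref{E:redundant} this means that $I^\beta\subseteq I^\alpha$.
Therefore $v_if\in D_{|I|-r-2}(I^\alpha)\subseteq F_{I\smsm i}$.
\end{proof}

\section{The proof of Theorem \ref{T:main}}\label{S:proof}

We prove the following more general statement.

\begin{theorem}\label{T:general}
Let $\phi$ be a minimal presentation of $M$. Assume that
\begin{itemize}
\item[(a)] $\deg I(\alpha)=\alpha$ for every $\alpha\in L$; and
\item[(b)] every $I_\alpha$ is independent or spanning.
\end{itemize}
Then $S_\bullet$ is a minimal free multigraded resolution of $M$.
\end{theorem}

A map of uniform rank clearly satisfies (b). A combinatorially generic
map satisfies (a): each positive coordinate of $\alpha\in L$ is attained
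by exactly one element of $I_\alpha$, and that element lies in every
face of degree $\alpha$. Thus Theorem~\ref{T:general} implies
Theorem~\ref{T:main}. Condition (b) is the maximal rank condition of
\cite[Theorem~6.1]{CT03}, and (a) is the generic type condition of
\cite[Theorem~2.5]{CT10}, so those results follow as well.

\begin{lemma}\label{L:two}
Under the hypotheses of Theorem~\ref{T:general}, let $\alpha\in L$. If
$I^\alpha$ is dependent, then it is spanning and $|I(\alpha)|\ge2$.
\end{lemma}

\begin{proof}
Let $\gamma=\deg I^\alpha$, so that
$I^\alpha\subseteq I_\gamma\subseteq I_\alpha$. An element of
$I_\gamma\smsm I^\alpha$ could be deleted from $I_\alpha$ without
changing its degree, contrary to \eqref{E:redundant}. Hence
$I^\alpha=I_\gamma$, and this face is spanning by (b).

The face $I_0$ is independent by \eqref{E:minimal}, so $\alpha\ne0$, and
$I(\alpha)\ne\emptyset$ by (a). If $I(\alpha)=\{i\}$, then
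$\deg i=\alpha$ by (a), while $I_\alpha\smsm i=I^\alpha$ is spanning.
This contradicts \eqref{E:minimal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:general}]
The complex $S_\bullet$ is minimal by Proposition~\ref{P:sub} and the
inclusions $\im\phi\subseteq\m G$ and $\Ker\phi\subseteq\m E$. By
Proposition~\ref{P:taylor} it remains to show that the complex of free
modules $X=T_\bullet/S_\bullet$ has no homology. It is enough to prove
this for $X/\m X$. Indeed, if $x_k$ is a nonzerodivisor on an
$\mathbb N^n$-graded complex $Y$, and $Y/x_kY$ has no homology, then
$\HH(Y)=x_k\HH(Y)$, which forces $\HH(Y)=0$. Apply this to one variable
at a time.

We have $X_0=X_1=0$, and reduction modulo $\m$ kills exactly those
components of the differential that join faces of different degrees. Fix
$\alpha\in L$, and put $A=I(\alpha)$ and $B=I_\alpha$. By (a), the faces
of degree $\alpha$ are the $I$ with $A\subseteq I\subseteq B$, and
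$F_I=0$ for all of them except possibly $B$. Thus $X/\m X$ is the direct
sum, over $\alpha\in L$, of the complexes
\[
C(A,B)\big/(F_B\otimes\e_B).
\]

Choose a maximal independent subset $P$ of $I^\alpha=B\smsm A$. Then
$V_P=V_{I^\alpha}$, so $F_B\otimes\e_B$ is the summand of $C^P(A,B)$
indexed by $B$. By Lemma~\ref{L:cancel} it suffices to show that all
other summands of $C^P(A,B)$ are zero. If $P=I^\alpha$, there are no
others. If $P\ne I^\alpha$, then Lemma~\ref{L:two} shows that $P$ is
spanning and $|A|\ge2$. Every face $I\supseteq A\cup P$ then has
$|I|-r-1\ge1$, so $D_{|I|-r-1}(P)=0$ by (D2).
\end{proof}

We close with an example showing that (a) cannot be dropped. It also
shows that Theorem~\ref{T:main} fails if combinatorial genericity is
replaced by the direct analogue of the weaker notion of Miller,
Sturmfels and Yanagawa \cite{MSY00}, a point left open in
\cite[Remark~5.2(b)]{CT03}.

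\begin{example}
Let $Q=\Bbbk[w,x,y,z]$, let $c\in\Bbbk\smsm\{0,1\}$, and let $G=Q^2$ be
generated in degree $0$. The matrix
\[
\begin{pmatrix}
w & 0     & w^2yz & c\,w^2xz\\
0 & w^2xy & w^2yz & w^2xz
\end{pmatrix}
\]
is a minimal presentation of $Q/(w)\oplus Q/(w^2xy,w^2yz,w^2xz)$, and it
has uniform rank $2$. The degrees of two columns share a positive
coordinate only if both columns are among the last three. Their join
$\alpha$ is then the degree of $w^2xyz$, and $\deg\e_1$ is smaller than
$\alpha$ in every coordinate. So the condition of
\cite[Definition~1.1]{MSY00} holds for the degrees of the columns.

On the other hand, every face with at least three elements has degree
$\alpha$. Hence $I^\alpha=I_\alpha=\{1,2,3,4\}$, and
$F_{I_\alpha}=D_1(I^\alpha)=0$. Thus $S_m=0$ for all $m\ge2$, although
$\phi$ is not injective.
\end{example}

\end{document}
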